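\documentclass[letterpaper]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,booktabs}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Var}{\mathsf{Var}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tO}{\tilde{O}}
\newcommand{\Est}{\mathbf{Estimate}}

\title{Output-sensitive kernel sums via unbalanced sampling of hash tables,\\
or: Summing a kernel matrix in square-root time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Backurs, Indyk, Musco and Wagner [ICML 2021] showed that the sum $S$ of the entries of the kernel matrix of $n$ points in $\R^d$ can be approximated in sublinear time, and that $\Omega(\sqrt n)$ points must be read. For the Gaussian kernel, the best running time we know of is about $dn^{0.587}$, due to Shah, Silwal and Xu.

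Our main result closes this gap. We compute a $(1\pm\eps)$-approximation of $S$ in time
\[
\tO\Big(\frac{dn}{\eps^2\sqrt S}\Big)\le \tO\Big(\frac{d\sqrt n}{\eps^2}\Big)
\]
for the Laplacian and exponential kernels, and within an $n^{o(1)}$ factor of this for the Gaussian kernel. The dependence on $n$, $S$ and $\eps$ is optimal up to these factors.

We adapt the asymmetric sampling of Censor-Hillel, Even and Vassilevska Williams to witnesses made of a hash table, a row and a column. Most of their sampling vectors are too expensive in our setting. We prove that the cheap ones suffice.
\end{abstract}

\tableofcontents

\section{Introduction}
A data set $x_1,\ldots,x_n\in\R^d$ and a kernel $K$ define the $n\times n$ matrix with entries $K(x_a,x_b)$. The standard examples are
\[
\text{Gaussian: } e^{-\|x-y\|_2^2},\qquad
\text{exponential: } e^{-\|x-y\|_2},\qquad
\text{Laplacian: } e^{-\|x-y\|_1},
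\]
where any bandwidth is absorbed by scaling the points. A basic statistic of this matrix is the \emph{kernel sum}
\[
S=\sum_{a,b}K(x_a,x_b),\qquad n\le S\le n^2 .
\]
It determines the norm of the mean embedding of the data. Kernel alignment and the maximum mean discrepancy are each computed from three such sums.

Consider first the kernel that equals $1$ on identical points and $0$ elsewhere. Then $S/n^2$ is a collision probability. By the birthday paradox it can be estimated from about $\sqrt n$ random points \cite{GR00}. Sorting the sample finds its collisions, so the running time is also about $\sqrt n$.

Backurs, Indyk, Musco and Wagner \cite{BIMW21} showed that about $\sqrt n$ random points suffice for any positive semidefinite kernel with values in $[0,1]$ and unit diagonal. However, the sample has $n$ pairs, and sorting no longer finds the pairs that matter. Using data structures for kernel density estimation (KDE), they obtained the exponent $0.66$ for the Gaussian kernel. Shah, Silwal and Xu \cite{SSX25} lowered the exponent to $(1+\rho)/2$, where $\rho$ is the query exponent of KDE. The available values are $\rho\approx0.173$ for the Gaussian kernel \cite{CKNS20} and $\rho=1/2$ for the Laplacian kernel \cite{BIW19}. To our knowledge, the state of the art is as follows.

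\begin{theorem}[\cite{BIMW21,SSX25}]
For the Gaussian kernel, $S$ can be $(1\pm\eps)$-approximated in time $O(dn^{0.59})\cdot\mathrm{poly}(1/\eps)$. Every algorithm for this problem reads $\Omega(\sqrt n)$ points.
\end{theorem}

That approach reaches the lower bound only if KDE queries can be answered in subpolynomial time, which is not known for these kernels. This leaves the following question.
\begin{center}\emph{Can a kernel sum in high dimension be estimated as fast as a collision probability?}\end{center}

\subsection{Our results.}
We answer this question affirmatively, without using a KDE data structure. All we need is a locality-sensitive hash whose collision probability is roughly $\sqrt K$, of the kind introduced for KDE by Charikar and Siminelakis \cite{CS17}. Throughout, a \emph{kernel} is a symmetric positive semidefinite function with values in $[0,1]$ and with $K(x,x)=1$.

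\begin{definition}\label{def:hash}
Let $M,h,N\ge1$. A kernel $K$ is \emph{$(M,h)$-hashable at scale $N$} if there is a random function $g$ whose collision probability $p(x,y)=\Pr[g(x)=g(y)]$ satisfies
\begin{enumerate}
\item[(H1)] $p(x,y)\le M\big(\sqrt{K(x,y)}+1/N\big)$ for all $x,y$;
\item[(H2)] $p(x,y)\ge \sqrt{K(x,y)}/M$ whenever $K(x,y)\ge 1/N^2$.
\end{enumerate}
In addition, drawing $g$ and evaluating it at a given point take expected time at most $h$. Comparing two hash values and evaluating $K$ take time at most $h$.
\end{definition}

\begin{theorem}[Main Theorem]\label{thm:main}
Let $K$ be $(M,h)$-hashable at every scale $N\le4\sqrt n$. Let $P$ be a distribution on at most $n$ points that can be sampled in time $h$, and let $t=\E_{X,Y\sim P}K(X,Y)$. There is an algorithm that is not given $t$ and that, with probability at least $1-1/n^2$, outputs $\hat t=(1\pm\eps)t$ within time
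\[
\tO\Big(\frac{M^5h}{\eps^2\sqrt t}\Big).
\]
\end{theorem}

For the uniform distribution on the input we have $t=S/n^2$, and hence $1/\sqrt t=n/\sqrt S\le\sqrt n$.

\paragraph{New algorithms for the standard kernels.}
\begin{theorem}[Standard kernels]\label{thm:kernels}
With probability at least $1-1/n^2$, a $(1\pm\eps)$-approximation of $S$ can be computed in time
\begin{enumerate}
\item $\tO\big(dn/(\eps^2\sqrt S)\big)$ for the Laplacian and exponential kernels;
\item $2^{O(\log^{3/4}n)}\cdot dn/(\eps^2\sqrt S)$ for the Gaussian kernel.
\end{enumerate}
\end{theorem}

\paragraph{A matching lower bound.}
The case $S=n$ of the next theorem is essentially known \cite{BIMW21,SSX25}. We include the standard argument to cover all values of $S$.

\begin{theorem}[Lower bound]\label{thm:lower}
Fix one of the three kernels and let $d=1$. Let $n\le S\le n^2/16$ and $10S^{-1/4}\le\eps\le1/100$. Any algorithm that, with probability $2/3$, returns a $(1\pm\eps)$-approximation on every input whose sum lies in $[S/2,3S]$ must read $\Omega\big(n/(\eps^2\sqrt S)\big)$ points.
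\end{theorem}

\paragraph{All radial kernels.}
By Schoenberg's theorem \cite{Sch38}, a continuous function of $\|x-y\|_2$ that is a kernel in every dimension can be written as
\begin{equation}\label{eq:mix}
K(x,y)=\int_0^1e^{-\gamma(\alpha)\|x-y\|_2^2}\,d\alpha
\end{equation}
for a nondecreasing function $\gamma:(0,1)\to[0,\infty)$. This class includes the Mat\'ern and rational quadratic kernels.

\begin{theorem}[Radial kernels]\label{thm:radial}
Let $K$ have the form \eqref{eq:mix}, where $\gamma$ can be evaluated in constant time and $K$ in time $O(d)$. Then $S$ can be $(1\pm\eps)$-approximated with probability $2/3$ in time $dn^{1/2+o(1)}/\eps^4$.
\end{theorem}

In Section~\ref{sec:more} we also sample an entry of the matrix in proportion to its value, and we estimate kernel alignment and the maximum mean discrepancy.

\paragraph{Additional Related Work.}
Our starting point is the work of Censor-Hillel, Even and Vassilevska Williams \cite{CEV25} on counting the hyperedges of an implicit $k$-partite hypergraph, which builds on \cite{DLM22,CEV24}. They sample each part at its own rate and try all dyadic rate vectors whose product is about the reciprocal of the count. Unequal sampling rates were also used for counting four-cycles in streams \cite{LNP26}. Neither work considers kernels.

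Hashing a subsample of the points is a technique from the KDE literature \cite{BIW19,CKNS20}. Treating heavy and light rows separately appears in \cite{BIMW21}. For polynomially decaying kernels, KDE is already very fast \cite{BCIS18}, so the difficult kernels are those with exponential tails.

\subsection{Technical Overview}
In this overview we ignore logarithmic factors and powers of $M$. Suppose that $t\approx1/N^2$, so that our time budget is $N$.

\paragraph{The Framework.}
We treat each level of entries $K\approx4^{-j}$ separately. A \emph{witness} is a triple $(g,x,y)$ such that $(x,y)$ is in the level and $g(x)=g(y)$. In a level that contributes significantly, a random pair belongs to the level with probability $4^j/N^2$ and then collides with probability $2^{-j}$.

We draw $n_g$ hash functions, $n_x$ rows and $n_y$ columns. To expect one witness among the resulting triples, we need
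\begin{equation}\label{eq:measure}
n_g\,n_x\,n_y= N^2/2^j .
\end{equation}
This product plays the role of the measure in \cite{CEV25}. We find the witnesses by building the $n_g$ hash tables and scanning all collisions. There are at most $N$ collisions in expectation, because $\E\sqrt K\le\sqrt t$.

\paragraph{Why Asymmetry Is Needed.}
One expected witness does not mean that a witness is likely to appear. Consider two examples.
\begin{itemize}
\item All rows of the level lie in a tight cluster of mass $1/N$. Then we need $n_x\approx N$ just to hit the cluster.
\item The level is a single set of mass $2^j/N$. With probability $2^{-j}$ the hash sends this whole set to one bucket, and otherwise it separates all of its points. Then we need $n_g\approx2^j$.
\end{itemize}
We cannot afford both choices at once. As in \cite{CEV25}, we therefore try several sampling vectors $(n_g,n_x,n_y)$ with the same product.

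\paragraph{Challenges (Compared to the Previous Work).}
The sampling lemma of \cite{CEV25} says that \emph{some} vector of about the right product finds a witness. This is not enough here. Building the tables costs $n_g(n_x+n_y)$, which can be as large as $N^2/2^j$ under \eqref{eq:measure}. We need a sampling lemma for cheap vectors only.

\paragraph{The Sampling Lemma.}
We use the vectors
\[
(n_g,n_x,n_y)=(2^i,\ N/2^i,\ N/2^j),\qquad i=0,\ldots,j,
\]
each of which costs $O(N)$. Every pair is assigned to one of them according to the degree of its heavier endpoint. Positive semidefiniteness bounds all degrees, so no row is too heavy for $i=0$.

The remaining danger is that the collisions are concentrated in a few unlikely hash functions. If two columns collide with the same row, then they collide with each other. The relevant second moment is therefore at most a weighted triangle count in the matrix $\sqrt K$. Such a count is at most the cube of the $L_2$ norm of $\sqrt K$, which is $t^{3/2}$. This is exactly the bound we need. Finally, each vector finds only a constant expected number of witnesses, so we can spend time $N$ on each of them to decide whether it was assigned to that vector.

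\section{Preliminaries}
\subsection{Notation}
We assume that $n$ is larger than an absolute constant and that $\eps\le1$. The notation $\tO$ hides powers of $\log n$. We work in the real RAM with random access to the points. Elementary functions, rounding, and sampling from standard distributions take constant time. The variables $X,Y,Y'$ are independent samples from $P$.

Fix a power of two $N=2^L\le4\sqrt n$. For $0\le j<L$, define the \emph{level} $E_j$ and the \emph{degree} $d_j(x)$ by
\[
E_j=\{(x,y):4^{-j-1}<K(x,y)\le4^{-j}\},\qquad d_j(x)=\Pr[(x,Y)\in E_j].
\]
Each $E_j$ is symmetric. The pairs in no level are exactly those with $K\le1/N^2$. By (H1) and (H2), every $(x,y)\in E_j$ satisfies
\begin{equation}\label{eq:p}
2^{-j-1}/M\le p(x,y)\le2M2^{-j}
\qquad\text{and}\qquad
K(x,y)/p(x,y)\le M\sqrt{K(x,y)} .
\end{equation}

\subsection{Tools}
\begin{claim}\label{clm:basic}
We have $t\ge1/n$. If $t\le16/N^2$, then for all $j$ and $x$,
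\[
\Pr[(X,Y)\in E_j]\le64\cdot4^j/N^2
\qquad\text{and}\qquad
d_j(x)\le16\cdot4^j/N .
\]
\end{claim}
\begin{proof}
The diagonal gives $t\ge\sum_xP(x)^2\ge1/n$. Write $K(x,y)=\langle\phi(x),\phi(y)\rangle$ with unit vectors $\phi(x)$, and let $\mu=\E\phi(X)$. Then $\|\mu\|^2=t$, so
\[
\E K(x,Y)=\langle\phi(x),\mu\rangle\le\sqrt t\le4/N .
\]
Apply Markov's inequality to $K(X,Y)$ and to $K(x,Y)$ with threshold $4^{-j-1}$.
\end{proof}

The following is the usual variance bound for a multi-sample U-statistic.
\begin{claim}\label{clm:var}
Let $F(g,x,y)$ be a function of three independent random arguments. Draw $n_g$, $n_x$ and $n_y$ independent copies of these arguments, and let $Z$ be the average of $F$ over all $n_gn_xn_y$ triples. For $A\subseteq\{g,x,y\}$, let $F_A$ be the conditional expectation of $F$ given the arguments in $A$, and let $n_A=\prod_{v\in A}n_v$. Then
\[
\Var[Z]\le\sum_{A\neq\emptyset}\E[F_A^2]/n_A .
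\]
\end{claim}
\begin{proof}
Two terms whose indices agree exactly on $A$ have covariance $\Var[F_A]$. This is $0$ for $A=\emptyset$ and at most $\E[F_A^2]$ otherwise. At most a $1/n_A$ fraction of the ordered pairs of terms agree exactly on $A$.
\end{proof}

\section{The Estimation Algorithm}\label{sec:alg}
\paragraph{Organization.}
This section describes an algorithm that is given a guess $N$ and estimates $t$ with standard deviation about $1/N^2$. Its guarantee is the next lemma. Section~\ref{sec:main} derives Theorem~\ref{thm:main} from the lemma, and Section~\ref{sec:analysis} proves the lemma.

\begin{lemma}[Estimating the sum given a guess]\label{lem:guess}
Suppose that $t\le16/N^2$. There is a preprocessing step that takes time $\tO(hN)$ and succeeds with probability at least $1-1/n^4$. Given any successful outcome of this step, a run of $\Est(N)$ takes expected time $\tO(M^2hN)$ and returns a value $Z$ with
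\[
\E[Z]=t\qquad\text{and}\qquad\Var[Z]=\tO(M^3/N^4).
\]
\end{lemma}

\paragraph{Preprocessing.}
Draw a \emph{reference sample} of $R=\lceil400N\ln n\rceil$ independent points from $P$. Let $\hat d_j(x)$ be the fraction of reference points $y$ with $(x,y)\in E_j$. We compute $\hat d_j(x)$ only when it is needed, in time $O(hR)$.

For a level $j$ and for $0\le i\le j$, let
\[
\theta_{i,j}=\frac{4^j}{2^iN}.
\]
The \emph{class} $c_j(x)$ is the largest $i\in\{1,\ldots,j\}$ with $\hat d_j(x)\le\theta_{i,j}$. If there is no such $i$, the class is $0$. Thus heavier points have smaller classes. To count every pair from its heavier endpoint, define
\[
w_j(x,y)=\begin{cases}2&\text{if }c_j(x)<c_j(y),\\ 1&\text{if }c_j(x)=c_j(y),\\ 0&\text{otherwise,}\end{cases}
\qquad\text{so that}\quad w_j(x,y)+w_j(y,x)=2 .
\]

\begin{center}
\fbox{\begin{minipage}{0.94\textwidth}
\begin{center}\textbf{The algorithm $\Est(N)$}\end{center}
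\begin{enumerate}
\item Draw $X,Y\sim P$ and set $Z_{\mathrm{tail}}=K(X,Y)\cdot\one[K(X,Y)\le1/N^2]$.
\item For every $0\le i\le j<L$, using fresh randomness:
\begin{enumerate}
\item Draw $n_g=2^i$ hash functions at scale $N$. Draw $n_x=N/2^i$ rows and $n_y=N/2^j$ columns from $P$. Set $Z_{i,j}=0$.
\item For every sampled hash function $g$, sort the rows and columns by their hash values. List all row--column pairs $(x,y)$ with $g(x)=g(y)$.
\item For every listed triple $(g,x,y)$ with $(x,y)\in E_j$, compute $c_j(x)$ and $c_j(y)$. If $c_j(x)=i$, draw fresh hash functions until $x$ and $y$ collide, and let $G$ be the number of draws. Add $w_j(x,y)K(x,y)\,G/(n_gn_xn_y)$ to $Z_{i,j}$.
\end{enumerate}
\item Return $Z=Z_{\mathrm{tail}}+\sum_{i,j}Z_{i,j}$.
\end{enumerate}
\end{minipage}}
\end{center}

The variable $G$ is an unbiased estimate of $1/p(x,y)$. Hence the algorithm does not need to know the collision probabilities exactly.

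\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}
\begin{proof}[Proof of Theorem~\ref{thm:main} using Lemma~\ref{lem:guess}]
We run stages with $N=1,2,4,\ldots$, up to $4\sqrt n$. We maintain the invariant $t\le16/N^2$, which holds for $N=1$.

A stage first performs the preprocessing. It then forms $\Theta(\log n)$ independent groups of $\tO(M^3/\eps^2)$ runs of $\Est(N)$, and averages the outputs within each group. If a group takes more than ten times the bound on its expected time, we stop it and give it the value $0$. Let $\hat t$ be the median of the group values.

Suppose that the invariant holds and the preprocessing succeeds. Choose the group size so that, by Chebyshev's inequality, the average of a group is within $\eps/N^2$ of $t$ with probability at least $9/10$. By Markov's inequality, a group is stopped with probability at most $1/10$. A Chernoff bound then gives
\begin{equation}\label{eq:stage}
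|\hat t-t|\le\eps/N^2
\end{equation}
with probability at least $1-1/n^4$.

If $\hat t\ge2/N^2$, we output $\hat t$. In this case \eqref{eq:stage} gives $t\ge1/N^2$, so $\hat t=(1\pm\eps)t$. Otherwise $t<3/N^2\le16/(2N)^2$, so the invariant holds in the next stage.

The algorithm stops no later than the first stage with $t\ge3/N^2$. That stage has $N\le2\sqrt{3/t}\le4\sqrt n$, by Claim~\ref{clm:basic}. A stage takes time $\tO(M^5hN/\eps^2)$, and these times form a geometric sum. A union bound over the $O(\log n)$ stages completes the proof.
\end{proof}

\section{Analyzing the Algorithm $\Est$}\label{sec:analysis}
In this section we prove Lemma~\ref{lem:guess}. We assume throughout that $t\le16/N^2$.

\subsection{Properties of the Classes}
We say that the preprocessing \emph{succeeds} if, for every level $j$ and every $x$ in the support of $P$,
\begin{equation}\label{eq:good}
|\hat d_j(x)-d_j(x)|\le d_j(x)/2+1/(8N).
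\end{equation}
Let $\lambda$ be the right-hand side of \eqref{eq:good}, and note that $d_j(x)\le2\lambda$. By Bernstein's inequality, \eqref{eq:good} fails for a given $x$ and $j$ with probability at most
\[
2\exp\Big(-\frac{R\lambda^2}{2d_j(x)+2\lambda/3}\Big)\le2e^{-R\lambda/5}\le2n^{-10}.
\]
Hence the preprocessing succeeds with probability at least $1-1/n^4$. From now on we fix a successful reference sample, so the classes are fixed functions.

\begin{claim}\label{clm:class}
Let $0\le i\le j<L$, and let
\[
D_{i,j}=\{(x,y)\in E_j: c_j(x)=i,\ c_j(y)\ge i\}.
\]
For all $x,y$ in the support of $P$:
\begin{enumerate}
\item $\Pr[(x,Y)\in D_{i,j}]\le16\cdot4^j/(2^iN)$.
\item If $i<j$, then $\Pr[c_j(X)=i]\le256\cdot2^i/N$.
\item $\Pr[(X,y)\in D_{i,j}]\le256\cdot2^i/N$.
\end{enumerate}
\end{claim}
\begin{proof}
Write $\theta=\theta_{i,j}$, and note that $\theta\ge1/N$.

For Item 1, it suffices to show that $c_j(x)=i$ implies $d_j(x)\le16\theta$. For $i=0$ this is Claim~\ref{clm:basic}. For $i\ge1$ we have $\hat d_j(x)\le\theta$, and \eqref{eq:good} gives $d_j(x)\le2(\theta+\theta/8)\le3\theta$.

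For Item 2, suppose that $c_j(x)=i<j$. Then $\hat d_j(x)>\theta_{i+1,j}=\theta/2$, and \eqref{eq:good} gives $d_j(x)\ge\frac23(\theta/2-\theta/8)=\theta/4$. By Markov's inequality and Claim~\ref{clm:basic},
\[
\Pr[c_j(X)=i]\le\frac{4\,\E[d_j(X)]}{\theta}\le\frac{256\cdot2^i}{N}.
\]

For $i<j$, Item 3 follows from Item 2. For $i=j$, the probability in Item 3 is zero unless $c_j(y)=j$. In that case it is at most $d_j(y)\le16\theta_{j,j}=16\cdot2^j/N$, as in Item 1.
\end{proof}

\subsection{The Sampling Lemma}
Fix $i\le j$ and define
\[
F(g,x,y)=w_j(x,y)\cdot\one[(x,y)\in D_{i,j}]\cdot\frac{K(x,y)}{p(x,y)}\cdot\one[g(x)=g(y)],
\]
with $F=0$ outside $D_{i,j}$. Let $\bar Z_{i,j}$ be the average of $F$ over the triples sampled in Step 2(a). This is the value that $Z_{i,j}$ would take if every $G$ were replaced by its expectation.

Since $E_j$ and $K$ are symmetric and $w_j(x,y)+w_j(y,x)=2$, we have
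\begin{equation}\label{eq:mean}
\sum_{i=0}^j\E[\bar Z_{i,j}]
=\E\big[w_j(X,Y)K(X,Y)\one[(X,Y)\in E_j]\big]
=\E\big[K(X,Y)\one[(X,Y)\in E_j]\big].
\end{equation}
In particular, $\E[F]\le t\le16/N^2$.

\begin{lemma}[Sampling Lemma]\label{lem:sampling}
Let $(n_g,n_x,n_y)=(2^i,N/2^i,N/2^j)$. For every nonempty $A\subseteq\{g,x,y\}$,
\[
\E[F_A^2]/n_A=O(M^3/N^4).
\]
\end{lemma}

One case needs a separate argument, which we state first.

\begin{claim}\label{clm:triangle}
$\E[F_{\{g,x\}}^2]\le320M^3/N^3$.
\end{claim}

\begin{proof}[Proof of Lemma~\ref{lem:sampling} using Claim~\ref{clm:triangle}]
The function $F$ vanishes outside $D_{i,j}$. On $D_{i,j}$ we have two bounds:
\[
F\le2M2^{-j}\quad\text{by \eqref{eq:p}},\qquad\qquad F_{\{x,y\}}\le2\cdot4^{-j}.
\]
Since $F\ge0$, we also have $\E[F_A^2]\le(\sup F_A)\cdot\E[F]\le(\sup F_A)\cdot16/N^2$. So it suffices to show that $(\sup F_A)/n_A=O(M/N^2)$. The following table does this in six cases, using $i\le j$.
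\begin{center}
\begin{tabular}{lllll}
\toprule
$A$ & bound on $F_A$ & by & $n_A$ & $N^2(\sup F_A)/n_A$\\
\midrule
$\{g,x,y\}$ & $2M2^{-j}$ & the first bound & $N^2/2^j$ & $\le2M$\\
$\{x,y\}$ & $2\cdot4^{-j}$ & the second bound & $N^2/2^{i+j}$ & $\le2$\\
$\{x\}$ & $2\cdot4^{-j}\cdot16\cdot4^j/(2^iN)$ & Claim~\ref{clm:class}(1) & $N/2^i$ & $\le32$\\
$\{y\}$ & $2\cdot4^{-j}\cdot256\cdot2^i/N$ & Claim~\ref{clm:class}(3) & $N/2^j$ & $\le512$\\
$\{g,y\}$ & $2M2^{-j}\cdot256\cdot2^i/N$ & Claim~\ref{clm:class}(3) & $2^{i-j}N$ & $\le512M$\\
$\{g\}$, $i=j$ & $2M2^{-j}\cdot64\cdot4^j/N^2$ & Claim~\ref{clm:basic} & $2^j$ & $\le128M$\\
\bottomrule
\end{tabular}
\end{center}

Two cases remain. For $A=\{g,x\}$ we have $n_A=N$, so Claim~\ref{clm:triangle} gives the result.

For $A=\{g\}$ and $i<j$, note that $F_{\{g,x\}}$ vanishes unless $c_j(x)=i$. The Cauchy--Schwarz inequality over $X$ gives
\[
F_{\{g\}}^2\le\Pr[c_j(X)=i]\cdot\E_X\big[F_{\{g,x\}}(g,X)^2\big].
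\]
Now average over $g$ and apply Claim~\ref{clm:class}(2) and Claim~\ref{clm:triangle}. This gives $\E[F_{\{g\}}^2]=O(2^iM^3/N^4)$. Since $n_A=2^i$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Claim~\ref{clm:triangle}]
By \eqref{eq:p}, we have $F(g,x,y)\le2M\sqrt{K(x,y)}\cdot\one[g(x)=g(y)]$. If both $y$ and $y'$ collide with $x$, then they collide with each other. Therefore
\[
\E[F_{\{g,x\}}^2]\le4M^2\,\E\Big[\sqrt{K(X,Y)K(X,Y')}\;p(Y,Y')\Big]=4M^2\,\E\big[q(Y,Y')\,p(Y,Y')\big],
\]
where $q(y,y')=\E\sqrt{K(X,y)K(X,y')}$.

By Cauchy--Schwarz, $q(y,y')^2\le\E[K(X,y)]\cdot\E[K(X,y')]$. Hence $\E[q(Y,Y')^2]\le t^2$. By (H1) and the triangle inequality in $L_2$,
\begin{equation}\label{eq:pnorm}
\sqrt{\E[p(Y,Y')^2]}\le M(\sqrt t+1/N)\le5M/N .
\end{equation}
A last application of Cauchy--Schwarz gives $\E[F_{\{g,x\}}^2]\le4M^2\cdot t\cdot5M/N\le320M^3/N^3$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:guess}}
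\paragraph{Expectation.}
Given the samples of Step 2(a), each $G$ is geometric with mean $1/p(x,y)$. Hence $\E[Z_{i,j}]=\E[\bar Z_{i,j}]$. By \eqref{eq:mean}, the variables $Z_{i,j}$ account for all pairs that lie in a level. The variable $Z_{\mathrm{tail}}$ accounts for the other pairs. Thus $\E[Z]=t$.

\paragraph{Variance.}
Given the samples of Step 2(a), the variables $G$ are independent, and each has variance at most $1/p(x,y)^2$. By the law of total variance, Claim~\ref{clm:var} and Lemma~\ref{lem:sampling},
\[
\Var[Z_{i,j}]\le\Var[\bar Z_{i,j}]+\frac{\E[F^2]}{n_gn_xn_y}=O(M^3/N^4).
\]
Also, $0\le Z_{\mathrm{tail}}\le1/N^2$. The $O(\log^2n)$ summands of $Z$ are independent, so $\Var[Z]=\tO(M^3/N^4)$.

\paragraph{Running Time.}
Fix $i$ and $j$. Step 2(b) evaluates $n_g(n_x+n_y)\le2N$ hash values and sorts them. By \eqref{eq:pnorm}, the expected number of listed triples is
\[
n_gn_xn_y\cdot\E[p(X,Y)]\le N^2\cdot5M/N=5MN .
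\]
Each of them costs one evaluation of $K$. By Claim~\ref{clm:basic} and \eqref{eq:p}, the expected number of listed triples with $(x,y)\in E_j$ is at most
\[
\frac{N^2}{2^j}\cdot\frac{64\cdot4^j}{N^2}\cdot2M2^{-j}=128M .
\]
For each of these, computing the two classes takes time $O(hR)=\tO(hN)$. Generating $G$ takes $1/p(x,y)\le M2^{j+1}\le MN$ draws in expectation, and hence expected time $O(MNh)$ by Wald's identity. Summing over the $O(\log^2n)$ pairs $(i,j)$ gives $\tO(M^2hN)$. \qed

\section{Applications to specific kernels via hashing}\label{sec:apps}
Theorem~\ref{thm:kernels} follows from Theorem~\ref{thm:main} and the three constructions below. The first two are standard. The third is a variant of the hash of Andoni and Indyk \cite{AI06}; see also \cite{CS17}. We give it in full because we need bounds at all distances simultaneously.

In this section let $U=2\ln N+2$. Then $K\ge1/N^2$ implies $-\ln K\le U$, and $e^{-U/2}\le1/N$.

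\subsection{The Laplacian Kernel}
We use random binning \cite{RR07}. Independently for each coordinate, draw a width $W$ with density $\frac W4e^{-W/2}$, and cut the axis by a uniformly shifted grid of that width. The hash value of a point is its cell. Two numbers at distance $\delta$ share an interval with probability
\[
\int_\delta^\infty\Big(1-\frac\delta W\Big)\frac W4e^{-W/2}\,dW=e^{-\delta/2}.
\]
Hence $p=\sqrt K$, and the kernel is $(1,O(d))$-hashable at every scale.

\subsection{The Exponential Kernel}
We use random projections \cite{DIIM04}. Let $\xi$ be a standard normal variable, and set $J=\lceil U^2\rceil$ and $W=2J\,\E|\xi|$. Concatenate $J$ independent functions
\[
x\mapsto\lfloor(\langle\omega,x\rangle+b)/W\rfloor,\qquad \omega\sim\mathcal N(0,I_d),\quad b\text{ uniform in }[0,W].
\]
At distance $r$, one such function collides with probability $q(r)=\E\max\{0,1-r|\xi|/W\}$. This is nonincreasing in $r$. Since $1-z\le\max\{0,1-z\}\le1-z+z^2$ for $z\ge0$, we get $q(r)=1-r/(2J)+O(r^2/J^2)$.

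For $r\le U$, it follows that $p=q(r)^J=e^{-r/2\pm O(1)}$. For $r>U$, monotonicity gives $p=O(1/N)$. So the kernel is $(O(1),O(dU^2))$-hashable at scale $N$.

\subsection{The Gaussian Kernel}
\begin{lemma}\label{lem:gauss}
The Gaussian kernel is $\big(e^{O(U^{3/4})},\,d\,e^{O(U^{3/4})}\big)$-hashable at scale $N$.
\end{lemma}
\begin{proof}
We concatenate $J=\lceil U^{1/2}\rceil$ independent blocks. Let $D=\lceil U^{3/4}\rceil$, and let $\sigma>0$ be chosen later.

\paragraph{One block.}
Draw $\omega_1,\ldots,\omega_D\sim\mathcal N(0,\sigma^2I_d)$. For $z\in[0,2\pi)^D$, define
\[
f_x(z)=\prod_{l=1}^D\exp\big(\cos(z_l-\langle\omega_l,x\rangle)-1\big)\in[e^{-2D},1].
\]
We use correlated sampling \cite{KT02}. Lazily generate and store independent uniform pairs $(z^{(s)},\eta_s)\in[0,2\pi)^D\times[0,1]$, for $s=1,2,\ldots$. The block maps $x$ to the first $s$ with $\eta_s\le f_x(z^{(s)})$. This takes expected time $O(D(d+e^{2D}))$.

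The mean $m=\E_zf_x(z)$ does not depend on $x$ or on the $\omega_l$. Let $B=\E_z\min\{f_x,f_y\}/m$. Given the $\omega_l$, the points $x$ and $y$ collide exactly when the first index accepted by either of them is accepted by both. This has probability
\[
\frac{\E_z\min\{f_x,f_y\}}{\E_z\max\{f_x,f_y\}}=\frac{B}{2-B}\in[B/2,B].
\]

\paragraph{Estimating $\E B$.}
Let $u=\|x-y\|_2^2$ and $v=\sigma^2u$. Define
\[
\vartheta_l=\langle\omega_l,x-y\rangle,\qquad \zeta_l=z_l-\langle\omega_l,x+y\rangle/2 .
\]
Then $\vartheta_l\sim\mathcal N(0,v)$, and $\zeta_l$ is uniform modulo $2\pi$ and independent of $\vartheta_l$. The addition formulas for the cosine give
\[
\sqrt{f_xf_y}=\prod_l e^{\cos(\vartheta_l/2)\cos\zeta_l-1},
\qquad
\Lambda:=\ln\frac{f_x}{f_y}=\sum_l2\sin(\vartheta_l/2)\sin\zeta_l .
\]
Since $\min\{f_x,f_y\}=\sqrt{f_xf_y}\,e^{-|\Lambda|/2}$, we obtain
\[
\E B=\beta(v)^D\cdot\E^*\big[e^{-|\Lambda|/2}\big],
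\qquad\text{where}\quad
\beta(v)=\frac{\E\,e^{\cos(\vartheta/2)\cos\zeta}}{\E\,e^{\cos\zeta}} .
\]
Under $\E^*$ the pairs $(\vartheta_l,\zeta_l)$ are independent, and the law of each is reweighted in proportion to $e^{\cos(\vartheta/2)\cos\zeta}$.

This reweighting is even in $\zeta$ and increases densities by a factor of at most $e^2$. So under $\E^*$ each summand of $\Lambda$ has mean zero and second moment at most $e^2v$. Hence $\E^*|\Lambda|\le e\sqrt{Dv}$. By Jensen's inequality,
\[
e^{-2\sqrt{Dv}}\le\E^*\big[e^{-|\Lambda|/2}\big]\le1 .
\]
For the concatenation of the $J$ blocks, we conclude that
\begin{equation}\label{eq:gauss}
2^{-J}e^{-2J\sqrt{Dv}}\,\beta(v)^{DJ}\le p(x,y)\le\beta(v)^{DJ}.
\end{equation}

\paragraph{The function $\beta$.}
We have
\[
\E_\zeta\,e^{\cos(\vartheta/2)\cos\zeta}=\sum_{k\ge0}\frac1{4^k(k!)^2}\Big(\frac{1+\cos\vartheta}2\Big)^k .
\]
The $k$th power here is a convex combination of the functions $\cos(s\vartheta)$ with $0\le s\le k$. Also, $\E\cos(s\vartheta)=e^{-s^2v/2}$. Therefore
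\[
\beta(v)=\sum_{s\ge0}a_se^{-s^2v/2},
\]
where the $a_s$ are nonnegative absolute constants with sum $1$, with $a_0,a_1>0$, and with $\sum_ss^4a_s<\infty$. Thus $\beta$ is decreasing. Moreover, $\ln\beta(v)=-\kappa v+O(v^2)$ for all $v\ge0$, where $\kappa=\frac12\sum_ss^2a_s>0$. For $v\le1$ this is Taylor's theorem, and for $v>1$ it follows from $a_0\le\beta(v)\le1$.

\paragraph{Choosing the scale.}
Set $\sigma^2=1/(2\kappa DJ)$. For $u\le U$ we get
\[
DJ\ln\beta(v)=-\frac u2+O\Big(\frac{U^2}{DJ}\Big)=-\frac u2+O(U^{3/4}),
\qquad
J\sqrt{Dv}=O(\sqrt{JU})=O(U^{3/4}).
\]
By \eqref{eq:gauss}, this gives $p=\sqrt K\cdot e^{\pm O(U^{3/4})}$. For $u>U$, the monotonicity of $\beta$ and \eqref{eq:gauss} give $p\le e^{O(U^{3/4})}/N$. This proves (H1) and (H2).
\end{proof}

\subsection{General Radial Kernels}
\begin{proof}[Proof of Theorem~\ref{thm:radial}]
If $\eps\le n^{-1/2}$, we compute $S$ exactly in time $O(dn^2)$. So assume that $\eps>n^{-1/2}$.

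Let $S(\alpha)\in[n,n^2]$ be the kernel sum for $e^{-\gamma(\alpha)\|x-y\|_2^2}$. Then $S=\int_0^1S(\alpha)\,d\alpha$. The function $S(\alpha)$ is nonincreasing, so $\alpha S(\alpha)\le S$ for every $\alpha$.

For $0\le l<\lceil\log_2(n/\eps)\rceil$, draw $\alpha_l$ uniformly from $(2^{-l-1},2^{-l})$, and let
\[
Q=\sum_l2^{-l-1}S(\alpha_l).
\]
The omitted values of $\alpha$ contribute at most $(\eps/n)\cdot n^2\le\eps S$ to the integral. Hence $(1-\eps)S\le\E Q\le S$. The terms of $Q$ are independent and lie in $[0,S]$, so $\Var[Q]\le S\cdot\E Q\le S^2$. The average of $O(1/\eps^2)$ copies of $Q$ is therefore $(1\pm2\eps)S$ with probability at least $9/10$.

We replace each $S(\alpha_l)$ by the estimate of Theorem~\ref{thm:kernels}, scaling the points by $\sqrt{\gamma(\alpha_l)}$ as they are read. There are $O(\eps^{-2}\log n)=O(n\log n)$ calls, so all of them succeed with probability $1-o(1)$. Each takes time $dn^{1/2+o(1)}/\eps^2$. Rescaling $\eps$ by a constant completes the proof.
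\end{proof}

\subsection{Sampling Entries and Comparing Data Sets}\label{sec:more}
\begin{corollary}[Sampling]
In the setting of Theorem~\ref{thm:main}, the following holds with probability at least $1-1/n^2$ after its algorithm has run. In expected time $\tO(M^5h/(\eps^2\sqrt t))$, we can draw a pair whose law is within total variation distance $\eps$ of the distribution $P(x)P(y)K(x,y)/t$.
\end{corollary}
\begin{proof}
Keep the value $N$ and the reference sample of the last stage. Then $1/N^2\le t\le16/N^2$. Let $Z$ be the average of $\tO(M^3/\eps^2)$ fresh runs of $\Est(N)$, enough to ensure $\E|Z/t-1|\le\eps$.

The value $Z$ is a sum of nonnegative weights, each attached to a pair $(x,y)$. Split each weight equally between $(x,y)$ and $(y,x)$. Output a pair with probability proportional to its weight, or a default pair if $Z=0$.

Let $\mathcal B$ be a set of pairs, and let $Z_{\mathcal B}$ be its total weight. As in \eqref{eq:mean}, $\E Z_{\mathcal B}=\E[K(X,Y)\one[(X,Y)\in\mathcal B]]$. Let $\pi\in[0,1]$ be the conditional probability of outputting a pair in $\mathcal B$, given the weights. Then $Z_{\mathcal B}=\pi Z$, so
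\[
|\E\pi-\E Z_{\mathcal B}/t|=|\E[\pi(1-Z/t)]|\le\eps.\qedhere
\]
\end{proof}

\begin{corollary}[Alignment and discrepancy]
For the three standard kernels, the following can be computed with high probability in time $dn^{1/2+o(1)}/\eps^2$.
\begin{enumerate}
\item A $(1\pm\eps)$-approximation of the alignment $\langle K,K'\rangle/(\|K\|_F\|K'\|_F)$ of two $n\times n$ kernel matrices.
\item The squared maximum mean discrepancy $\|\mu_P-\mu_Q\|^2$ of two $n$-point data sets with mean embeddings $\mu_P$ and $\mu_Q$, up to additive error $\eps(\|\mu_P\|^2+\|\mu_Q\|^2)$.
\end{enumerate}
\end{corollary}
\begin{proof}
The entrywise product of two kernels is a kernel, by the Schur product theorem. If both are $(M,h)$-hashable, then concatenating independent hashes shows that the product is $(3M^2,O(h))$-hashable. Thus $\langle K,K'\rangle$, $\|K\|_F^2$ and $\|K'\|_F^2$ can all be estimated by Theorem~\ref{thm:main}.

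For Item 2, let $\mu$ be the mean embedding of $(P+Q)/2$. Then
\[
\|\mu_P-\mu_Q\|^2=2\|\mu_P\|^2+2\|\mu_Q\|^2-4\|\mu\|^2,
\qquad
2\|\mu\|^2\le\|\mu_P\|^2+\|\mu_Q\|^2 .
\]
Estimate the three squared norms by Theorem~\ref{thm:main} with precision $\eps/4$.
\end{proof}

\subsection{The Lower Bound}
\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $q_0=\sqrt S/n\le1/4$ and $q_1=(1+20\eps)q_0$. Under hypothesis $b\in\{0,1\}$, each $x_a$ independently equals $0$ with probability $q_b$, and equals $an$ otherwise. Let $C$ be the number of points at $0$. Distinct locations are at distance at least $n$, so the kernel sum lies between $C^2+n-C$ and $C^2+n-C+1$.

Since $\eps^2\sqrt S\ge100$, Chebyshev's inequality gives $C=(1\pm\eps)q_bn$ with probability at least $0.99$. In that event the sum lies in $[S/2,3S]$. It is at most $(1+3\eps)S+n+1$ for $b=0$, and at least $(1+36\eps)S+n-2\sqrt S$ for $b=1$. These two bounds differ by at least $30\eps S$. So a $(1\pm\eps)$-approximation determines $b$, and the algorithm identifies $b$ with probability at least $0.65$ under each hypothesis.

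Each newly read point reveals one independent Bernoulli variable with mean $q_b$. The Kullback--Leibler divergence between the two Bernoulli laws is $O(\eps^2q_0)$. By the chain rule and Pinsker's inequality, the algorithm must read $\Omega(1/(\eps^2q_0))=\Omega(n/(\eps^2\sqrt S))$ points.
\end{proof}

\begin{thebibliography}{BIMW21}
\bibitem[AI06]{AI06} A. Andoni and P. Indyk. Near-optimal hashing algorithms for approximate nearest neighbor in high dimensions. FOCS 2006.
\bibitem[BCIS18]{BCIS18} A. Backurs, M. Charikar, P. Indyk, and P. Siminelakis. Efficient density evaluation for smooth kernels. FOCS 2018.
\bibitem[BIMW21]{BIMW21} A. Backurs, P. Indyk, C. Musco, and T. Wagner. Faster kernel matrix algebra via density estimation. ICML 2021.
\bibitem[BIW19]{BIW19} A. Backurs, P. Indyk, and T. Wagner. Space and time efficient kernel density estimation in high dimensions. NeurIPS 2019.
\bibitem[CEV24]{CEV24} K. Censor-Hillel, T. Even, and V. Vassilevska Williams. Fast approximate counting of cycles. arXiv:2409.19292, 2024.
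\bibitem[CEV25]{CEV25} K. Censor-Hillel, T. Even, and V. Vassilevska Williams. Output-sensitive approximate counting via a measure-bounded hyperedge oracle, or: How asymmetry helps estimate $k$-clique counts faster. arXiv:2503.21655, 2025.
\bibitem[CKNS20]{CKNS20} M. Charikar, M. Kapralov, N. Nouri, and P. Siminelakis. Kernel density estimation through density constrained near neighbor search. FOCS 2020.
\bibitem[CS17]{CS17} M. Charikar and P. Siminelakis. Hashing-based-estimators for kernel density in high dimensions. FOCS 2017.
\bibitem[DIIM04]{DIIM04} M. Datar, N. Immorlica, P. Indyk, and V. Mirrokni. Locality-sensitive hashing scheme based on $p$-stable distributions. SoCG 2004.
\bibitem[DLM22]{DLM22} H. Dell, J. Lapinskas, and K. Meeks. Approximately counting and sampling small witnesses using a colorful decision oracle. SIAM J. Comput., 2022.
\bibitem[GR00]{GR00} O. Goldreich and D. Ron. On testing expansion in bounded-degree graphs. ECCC, 2000.
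\bibitem[KT02]{KT02} J. Kleinberg and \'E. Tardos. Approximation algorithms for classification problems with pairwise relationships: metric labeling and Markov random fields. J. ACM, 2002.
\bibitem[LNP26]{LNP26} S. L\"uderssen, S. Neumann, and P. Peng. Near-optimal four-cycle counting in graph streams. arXiv:2604.00828, 2026.
\bibitem[RR07]{RR07} A. Rahimi and B. Recht. Random features for large-scale kernel machines. NIPS 2007.
\bibitem[Sch38]{Sch38} I. J. Schoenberg. Metric spaces and completely monotone functions. Ann. of Math., 1938.
\bibitem[SSX25]{SSX25} R. Shah, S. Silwal, and H. Xu. Even faster kernel matrix linear algebra via density estimation. arXiv preprint, 2025.
\end{thebibliography}
\end{document}
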